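\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ini}{\mathrm{in}}

\begin{document}

\title{A short proof of the sharp semigroup bound for linearized Navier Stokes
equations around a shear profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Grenier and Nguyen on the
Navier-Stokes equations in the half plane, linearized around a shear profile
which is unstable for Euler equations. The theorem states that, in a boundary
layer norm and uniformly in the inviscid limit, the growth rate of the vorticity
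exceeds the inviscid one by an arbitrarily small amount at most. In place of the
Green function of the Orr-Sommerfeld equation, we use an energy identity and a
compactness argument for the stream function, and a maximum principle for the
modulus of the vorticity. We also determine when the bound extends to all
viscosities $\nu\le 1$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{Position of the problem}

This paper concerns small perturbations of a shear flow $U_{\rm bl}=(U(z),0)$
above a rigid wall. For $(x,z)\in\TT\times\RR_+$, they obey
\begin{equation}\label{LNS}
\begin{gathered}
\partial_t v+U_{\rm bl}\cdot\nabla v+v\cdot\nabla U_{\rm bl}+\nabla p=\nu\Delta v,\\
\nabla\cdot v=0,\qquad v_{\vert z=0}=0 .
\end{gathered}
\end{equation}
When $\nu$ is small, the wall creates vorticity of size $\nu^{-1/2}$ in a layer of
width $\sqrt\nu$. Grenier and Nguyen \cite{GN} introduced a weighted supremum norm
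adapted to this layer, and bounded the semigroup of \eqref{LNS} in that norm with
an almost optimal growth rate. Their proof starts from the pointwise bounds on the
Orr-Sommerfeld Green function, which are the subject of the separate paper
\cite{GNGreen}. It then inverts the Laplace transform along contours which depend
on time and on both space variables, and estimates the resulting convolutions. We
know of no other proof.

Our purpose is to show that no Green function of this kind is needed. The
vorticity solves a scalar parabolic problem whose sources, in the interior and on
the wall, involve the stream function but none of its derivatives. The transport
term disappears from the inequality satisfied by its modulus, and the boundary
layer weight is equivalent to a supersolution. It is therefore enough to bound the
kinetic energy, and this can be done without describing the boundary layer.

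\subsection{Boundary layer spaces}

We use the norms of \cite{GN}. Given $\beta,\gamma>0$ and $P>1$, put
$\delta=\gamma\sqrt\nu$ and
$$
w(z)=e^{-\beta z}\Bigl(1+\frac{\delta^{-1}}{1+(z/\delta)^P}\Bigr),
\qquad
\|f\|_{\beta,\gamma}=\sup_{z\ge0}\frac{|f(z)|}{w(z)} .
$$
The measurable functions of finite norm form the space
$\mathcal B^{\beta,\gamma}\subset L^2(\RR_+)$. Since $P>1$,
\begin{equation}\label{L1}
\|f\|_{L^1}\le C\|f\|_{\beta,\gamma},
\end{equation}
where $C$ depends only on $\beta$ and $P$.

\subsection{Linearized Navier-Stokes}

Consider one Fourier mode $e^{i\alpha x}$, $\alpha\in\ZZ$, and write
$\Delta_\alpha=\partial_z^2-\alpha^2$. For $\alpha\ne0$, its vorticity
$\omega(t,z)$ and its stream function $\phi(t,z)$ satisfy
\begin{equation}\label{vort}
\begin{gathered}
\partial_t\omega=L_\alpha\omega:=\nu\Delta_\alpha\omega-i\alpha U\omega+i\alpha U''\phi,\\
\Delta_\alpha\phi=\omega,\qquad \phi_{\vert z=0}=\partial_z\phi_{\vert z=0}=0 .
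\end{gathered}
\end{equation}
An \emph{initial vorticity} is a function $\omega_\ini\in\mathcal B^{\beta,\gamma}$
whose stream function $\phi_\ini$ satisfies these boundary conditions, that is,
$\phi_\ini\in H^2_0(\RR_+)$. For $\alpha=0$ the horizontal velocity solves the heat
equation with the Dirichlet condition. Then $\omega$ solves it with the Neumann
condition, and any $\omega_\ini\in\mathcal B^{\beta,\gamma}$ is allowed. The
linearized Euler equations are obtained from \eqref{vort} by setting $\nu=0$ and
dropping the condition on $\partial_z\phi$.

We prove the following form of \cite[Theorem 1.1]{GN}.

\begin{theorem}\label{main}
Let $U$ be a smooth real profile with $U(0)=0$ and
\begin{equation}\label{decay}
|\partial_z^k(U(z)-U_+)|\le C_ke^{-\eta_0z},\qquad z\ge0,\quad k\ge0,
\end{equation}
where $\eta_0>0$. Let $\lambda_0$ be an eigenvalue of largest real part of the
linearized Euler equations, and assume $\Re\lambda_0>0$. Let $\gamma>0$ and
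$0<\beta\le\min\{\eta_0,(\Re\lambda_0/8)^{1/2}\}$. For every $\alpha\in\ZZ$ and
$\tau>0$ there are $\nu_0\in(0,1]$ and $C_\tau$ such that
\begin{equation}\label{bound}
\|e^{L_\alpha t}\omega_\ini\|_{\beta,\gamma}
\le C_\tau e^{(\Re\lambda_0+\tau)t}\|\omega_\ini\|_{\beta,\gamma}
\end{equation}
for all $0<\nu\le\nu_0$, all $t\ge0$ and all initial vorticities. Moreover:
\begin{itemize}
\item[(i)] One can take $\nu_0=1$, unless for some $\nu\in(0,1]$ the operator
$L_\alpha$ has an eigenvalue with real part at least $\Re\lambda_0+\tau$.
\item[(ii)] Given $\zeta<1/2$, there is a single choice of $\nu_0$ and $C_\tau$
which works for all $|\alpha|\le\nu^{-\zeta}$.
\end{itemize}
\end{theorem}

Two comments on the statement are in order. First, the theorem of \cite{GN} is
worded for all $\nu\le1$, whereas Propositions 2.1 and 2.2 there, which make up its
proof, are for small $\nu$. The difference matters. We show in Section
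\ref{sec-range} that (i) gives the statement with $\nu\le1$ for every $U$ and
$\alpha$ for which it is true, and that it is false for some profiles. Second, the
no-slip condition on the initial data is implicit in \cite{GN}. It is necessary
for \eqref{bound}, as we check in Section \ref{sec-res}.

The tools of the proof are known. The boundary condition for the vorticity is due
to Anderson \cite{And} and Maekawa \cite{Mae}. The work closest in method to ours
is that of T.~T.~Nguyen and Trinh T.~Nguyen \cite{NN}, who use this condition to
bound the Stokes semigroup in analytic boundary layer norms on finite time
intervals, by means of its Green function. We combine it instead with Kato's
inequality \cite{KatoIneq} and an explicit barrier. Maximum principles for the
vorticity are familiar under Navier's friction condition \cite{CMR}. Resolvent
bounds by contradiction are a standard device. See \cite{CWZ} for an energy and
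compactness approach to the steady Orr-Sommerfeld equation, and \cite{SF} for the
inviscid limit of the unstable spectrum in the absence of boundaries. To pass from
the resolvent to the semigroup we repeat the usual proof of the Gearhart-Pr\"uss
theorem (see \cite{HS}), in order to keep track of the constant.

\subsection{The resolvent}\label{sec-res}

Complex conjugation exchanges $\alpha$ and $-\alpha$, so we take $\alpha\ge0$ from
now on. For $\alpha\ge1$ we study the resolvent in the energy space
$$
V=H^1_0(\RR_+),\qquad
\langle\phi,\chi\rangle_V=\int_0^\infty(\phi'\bar\chi'+\alpha^2\phi\bar\chi)\,dz .
$$
The Stokes operator $S\ge0$, which is self-adjoint on $V$ with form domain $H^2_0$,
and the bounded operator $B$ on $V$ are defined by
\begin{equation}\label{SB}
\begin{aligned}
\langle S\phi,\chi\rangle_V&=\int_0^\infty\Delta_\alpha\phi\,\Delta_\alpha\bar\chi\,dz,\\
\langle B\phi,\chi\rangle_V&=i\alpha\int_0^\infty U(\phi'\bar\chi'+\alpha^2\phi\bar\chi)\,dz
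-i\alpha\int_0^\infty U'\phi\bar\chi'\,dz .
\end{aligned}
\end{equation}
Testing \eqref{vort} against $\chi\in H^2_0$ and using
$U\phi''-U''\phi=(U\phi'-U'\phi)'$, we rewrite it as
$$
\partial_t\phi=A_\nu\phi,\qquad A_\nu=-\nu S-B .
$$
Thus $e^{L_\alpha t}\omega_\ini=\Delta_\alpha e^{A_\nu t}\phi_\ini$, and the
eigenvalues of $L_\alpha$ are those of $A_\nu$. The equation
$A_\nu\phi=\lambda\phi$ is the Orr-Sommerfeld equation if $\nu>0$. If $\nu=0$ it is
Rayleigh's equation
\begin{equation}\label{Ray}
(\lambda+i\alpha U)\Delta_\alpha\phi=i\alpha U''\phi,\qquad\phi\in H^1_0 .
\end{equation}
The first term of $B$ in \eqref{SB} is skew-adjoint. Hence, with
$M=\|U'\|_{L^\infty}$,
\begin{equation}\label{ReB}
|\Re\langle B\phi,\phi\rangle_V|\le\alpha\|U'\phi\|_{L^2}\|\phi\|_V\le M\|\phi\|_V^2 .
\end{equation}
We shall also use the inequality
\begin{equation}\label{Sob}
\alpha\|\chi\|_{L^\infty}^2\le2\alpha\|\chi\|_{L^2}\|\chi'\|_{L^2}
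\le\|\chi'\|_{L^2}^2+\alpha^2\|\chi\|_{L^2}^2,\qquad\chi\in H^1(\RR_+).
\end{equation}

For fixed $\nu>0$, the operator $A_\nu$ is a bounded perturbation of $-\nu S$ and so
generates an analytic semigroup on $V$. Elliptic regularity gives
$D(A_\nu^k)\subset H^{2k+1}$. If $\phi_\ini\in H^2_0$, Duhamel's formula and the
bound $\|S^{1/2}e^{-\nu tS}\|\le(\nu t)^{-1/2}$ show that $\phi$ is continuous in
$H^2_0$ up to $t=0$. Therefore
\begin{equation}\label{reg}
\omega\in C([0,\infty);L^2)\cap C^\infty((0,\infty);H^k)\qquad\mbox{for all }k,
\end{equation}
and this also holds for $\alpha=0$. We use \eqref{reg} only qualitatively.

The semigroup makes sense for any $\phi_\ini\in V$. However, if \eqref{bound} holds,
then $\phi(t)$ stays bounded in $H^2_0$ as $t\to0$, so its limit $\phi_\ini$ lies in
$H^2_0$. This is why the data must satisfy the no-slip condition.

%%%%%%%%%%%%%%%%%%%%%%
\section{Semigroup bounds}\label{sec-semigroup}
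%%%%%%%%%%%%%%%%%%%%%%

Throughout this section, $\sigma=\Re\lambda_0+\tau$. We first bound $\phi$ by the
data, and then bound $\omega$ by the data and $\phi$.

\subsection{Bounds on $\phi$}

\begin{proposition}\label{prop-phi}
Let $\alpha\ge1$. There are $\nu_0\in(0,1]$ and $C$ such that
$$
\alpha\|\phi(t)\|_{L^\infty}\le Ce^{\sigma t}\|\omega_\ini\|_{\beta,\gamma},
\qquad t\ge0,\quad 0<\nu\le\nu_0 .
$$
If no $A_\nu$ with $0<\nu\le1$ has an eigenvalue in $\{\Re\lambda\ge\sigma\}$, one
can take $\nu_0=1$.
\end{proposition}

The proof rests on the next lemma. In it, $\sigma$ may be any positive number and
$U$ any profile satisfying \eqref{decay}.

\begin{lemma}\label{lem-res}
Let $\nu_*\ge0$, and assume that $A_{\nu_*}$ has no eigenvalue in
$\{\Re\lambda\ge\sigma\}$. Then there is $K$ such that, for all $\nu\ge0$ close
enough to $\nu_*$, the resolvent $(\lambda-A_\nu)^{-1}$ exists on this half plane
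and has norm at most $K$ on $V$.
\end{lemma}

\begin{proof}
It suffices to prove $\|\phi\|_V\le K\|(\lambda-A_\nu)\phi\|_V$ for
$\phi\in D(A_\nu)$. Indeed, the resolvent set contains all large real $\lambda$, and
with any point of the half plane it then contains the disc of radius $1/K$ around
that point.

If this inequality fails, there are $\nu_n\to\nu_*$, $\Re\lambda_n\ge\sigma$ and
$\|\phi_n\|_V=1$ such that $(\lambda_n-A_{\nu_n})\phi_n\to0$ in $V$. The scalar
product with $\phi_n$ gives
\begin{equation}\label{energy}
\lambda_n+\nu_n\|\Delta_\alpha\phi_n\|_{L^2}^2+\langle B\phi_n,\phi_n\rangle_V\to0,
\end{equation}
where the middle term is absent if $\nu_n=0$. The last term is bounded and
$\Re\lambda_n>0$, so $\lambda_n$ and $\nu_n\|\Delta_\alpha\phi_n\|_{L^2}^2$ are both
bounded. Along a subsequence, $\lambda_n\to\lambda$ and
$\phi_n\rightharpoonup\phi$ in $V$. Since $U'$ tends to zero at infinity, Rellich's
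theorem gives $U'\phi_n\to U'\phi$ in $L^2$. By \eqref{ReB}, the real part of
\eqref{energy} now yields
$$
\sigma\le\alpha\|U'\phi\|_{L^2},
$$
so $\phi\ne0$. Next, for every $\chi\in H^2_0$,
$$
\langle(\lambda_n+B)\phi_n,\chi\rangle_V
+\nu_n\int_0^\infty\Delta_\alpha\phi_n\,\Delta_\alpha\bar\chi\,dz\to0 .
$$
If $\nu_*=0$, the second term is $O(\sqrt{\nu_n})$, and $(\lambda+B)\phi=0$ because
$H^2_0$ is dense in $V$. If $\nu_*>0$, then $\phi_n\rightharpoonup\phi$ in $H^2_0$
and we pass to the limit in both terms. In either case $A_{\nu_*}\phi=\lambda\phi$
with $\Re\lambda\ge\sigma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-phi}]
Write $R(\lambda)=(\lambda-A_\nu)^{-1}$. As $\sigma>\Re\lambda_0$, Lemma
\ref{lem-res} applies with $\nu_*=0$ and gives $\|R(\lambda)\|\le K$ for
$\Re\lambda\ge\sigma$ and $\nu\le\nu_0$. Under the additional assumption it applies
at every $\nu_*\in[0,1]$, and by compactness we may take $\nu_0=1$.

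By \eqref{ReB},
\begin{equation}\label{gronwall}
\frac{d}{dt}\|\phi\|_V^2\le2M\|\phi\|_V^2 .
\end{equation}
Thus $e^{-Mt}\phi(t)$, whose Laplace transform is $R(\lambda+M)\phi_\ini$, is
bounded in $V$ by $\|\phi_\ini\|_V$. The identity
$R(\lambda)=(1+MR(\lambda))R(\lambda+M)$ and Plancherel's theorem give
$$
\sup_{s\ge\sigma}\frac1{2\pi}\int_\RR\|R(s+iy)\phi_\ini\|_V^2\,dy
\le\frac{(1+MK)^2}{2\sigma}\|\phi_\ini\|_V^2 .
$$
The function $R(\lambda)\phi_\ini$ is holomorphic for $\Re\lambda>\sigma$, and is the
Laplace transform of $\phi$ for large $\Re\lambda$. By the Paley-Wiener theorem, the
right hand side therefore bounds $\int_0^\infty e^{-2\sigma t}\|\phi\|_V^2\,dt$.
Multiplying \eqref{gronwall} by $e^{-2\sigma t}$ and integrating, we get
$$
e^{-2\sigma t}\|\phi(t)\|_V^2\le\bigl(1+\sigma^{-1}M(1+MK)^2\bigr)\|\phi_\ini\|_V^2 .
$$
Finally, \eqref{Sob} gives $\alpha\|\phi\|_{L^\infty}\le\alpha^{1/2}\|\phi\|_V$ and
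$$
\|\phi_\ini\|_V^2=-\int_0^\infty\omega_\ini\,\bar\phi_\ini\,dz
\le\alpha^{-1/2}\|\omega_\ini\|_{L^1}\|\phi_\ini\|_V .
$$
We conclude with \eqref{L1}.
\end{proof}

\subsection{Bounds on $\omega$}

Here $\alpha\ge0$, and $\alpha\phi$ is understood to be zero when $\alpha=0$.

\begin{proposition}\label{prop-omega}
Let $0<\nu\le1$ and $\alpha\sqrt\nu\le a$. For every $T>0$,
$$
\sup_{t\le T}e^{-\sigma t}\|\omega(t)\|_{\beta,\gamma}
\le C_*\Bigl(\|\omega_\ini\|_{\beta,\gamma}
+\sup_{t\le T}e^{-\sigma t}\alpha\|\phi(t)\|_{L^\infty}\Bigr),
$$
where $C_*$ depends only on $U,\sigma,\gamma,P$ and $a$.
\end{proposition}

We need two lemmas. The first bounds the flux of vorticity through the wall, and
the second provides the barrier.

\begin{lemma}\label{lem-flux}
For $t>0$ we have
$\nu|(\partial_z+\alpha)\omega(t,0)|\le2M\alpha\|\phi(t)\|_{L^\infty}$.
\end{lemma}

\begin{proof}
For $\alpha=0$ this is the Neumann condition. For $\alpha\ge1$, write \eqref{vort} as
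$$
\Delta_\alpha f=2i\alpha(U'\phi)',\qquad f=\partial_t\phi+i\alpha U\phi-\nu\omega .
$$
Two integrations by parts give
$\int_0^\infty e^{-\alpha z}\Delta_\alpha f\,dz=-(\partial_z+\alpha)f_{\vert z=0}$.
Since $\phi$ and $\partial_z\phi$ vanish at $z=0$, we obtain
$$
\nu(\partial_z+\alpha)\omega(t,0)=2i\alpha^2\int_0^\infty e^{-\alpha z}U'\phi\,dz,
$$
and the bound follows.
\end{proof}

\begin{lemma}\label{lem-barrier}
Let $0<\nu\le1$ and $\alpha\sqrt\nu\le a$. There is a smooth $W\in H^2(\RR_+)$ with
$$
C^{-1}w\le W\le Cw,\qquad \nu\Delta_\alpha W\le\frac\sigma2W,\qquad
-\nu(\partial_z+\alpha)W(0)\ge1,
$$
where $C$ depends only on $\sigma,\gamma,P$ and $a$.
\end{lemma}

\begin{proof}
Put $m=(\sigma/2\nu)^{1/2}$, $\ell=2(P+1)/m$ and $\mu=(m^2+\alpha^2)^{1/2}$. Our
assumption on $\beta$ gives $\beta\le m/2$, so that $\beta+(P+1)/\ell\le m$. Define
$$
W=W_0+\kappa\mu e^{-\mu z},\qquad
W_0=e^{-\beta z}\Bigl(1+\frac{\ell^{-1}}{(1+z/\ell)^{P}}\Bigr),
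$$
with $\kappa=4\sigma^{-1}(1+\nu\alpha W_0(0))$. We have
$$
W_0''\le\bigl(\beta+(P+1)/\ell\bigr)^2W_0\le m^2W_0,\qquad
\Delta_\alpha e^{-\mu z}=m^2e^{-\mu z},
$$
which proves the second property. Since $W_0'\le0$ and
$\nu\mu(\mu-\alpha)=\frac\sigma2\frac{\mu}{\mu+\alpha}\ge\frac\sigma4$,
$$
-\nu(\partial_z+\alpha)W(0)\ge-\nu\alpha W_0(0)+\kappa\sigma/4=1,
$$
which is the third. For the first, the ratio $\ell/\delta$ does not depend on $\nu$,
so $W_0$ is comparable to $w$. Moreover $\alpha\sqrt\nu\le a$ gives $\kappa\le C$ and
$\mu\le C/\ell$, while
$$
e^{-\mu z}\le e^{-\beta z}e^{-Pz/\ell}\le e^{-\beta z}(1+z/\ell)^{-P}.
$$
Hence $W_0\le W\le CW_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-omega}]
Let $N$ be the quantity in parentheses in the statement. It is finite, and we may
assume that it is positive. Set $\Phi=\Lambda Ne^{\sigma t}W$. As $\beta\le\eta_0$, we
have $|U''|\le Cw$. By the two lemmas we can thus fix $\Lambda$, depending only on
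$U,\sigma,\gamma,P,a$, so that $|\omega_\ini|\le\Phi(0,\cdot)$ and, for $0<t\le T$,
\begin{equation}\label{super}
\begin{aligned}
|\alpha U''\phi|&\le\tfrac\sigma2\Phi\le(\partial_t-\nu\Delta_\alpha)\Phi
&&\mbox{for }z>0,\\
|(\partial_z+\alpha)\omega|&\le-(\partial_z+\alpha)\Phi&&\mbox{at }z=0 .
\end{aligned}
\end{equation}
We claim that $q=|\omega|-\Phi\le0$ for $t\le T$. Since $W\le Cw$, this will prove
the proposition.

Near the set $\{q\ge0\}$ the function $\omega$ does not vanish, so $|\omega|$ is
smooth there for $t>0$. With $\theta=\bar\omega/|\omega|$ we have
$$
\partial_t|\omega|=\Re(\theta\,\partial_t\omega),\qquad
\partial_z|\omega|=\Re(\theta\,\partial_z\omega),\qquad
\partial_z^2|\omega|\ge\Re(\theta\,\partial_z^2\omega).
$$
Multiply \eqref{vort} by $\theta$ and take the real part. The term $i\alpha U\omega$
drops out, leaving $(\partial_t-\nu\Delta_\alpha)|\omega|\le|\alpha U''\phi|$. By
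\eqref{super}, on the set $\{q\ge0\}$ we thus have
$$
\partial_tq\le\nu\Delta_\alpha q\quad\mbox{for }z>0,\qquad
-\partial_zq\le\alpha q\quad\mbox{at }z=0 .
$$
Multiply the first inequality by $u=\max(q,0)$ and integrate by parts, as
\eqref{reg} allows. Using the second inequality and then \eqref{Sob}, we get
$$
\frac12\frac d{dt}\|u\|_{L^2}^2
\le\nu\Bigl(\alpha\,u(t,0)^2-\|\partial_zu\|_{L^2}^2-\alpha^2\|u\|_{L^2}^2\Bigr)\le0 .
$$
On the other hand, $\|u(t)\|_{L^2}\le\|\omega(t)-\omega_\ini\|_{L^2}\to0$ as $t\to0$.
Hence $u=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Apply Proposition \ref{prop-omega} with $a=\alpha$. For $\alpha=0$ this is already
\eqref{bound}, with $\nu_0=1$. For $\alpha\ge1$, insert Proposition \ref{prop-phi} in
the right hand side. This proves \eqref{bound} and (i).

For (ii), we start from the formula
$$
\alpha\phi(z)=-\frac12\int_0^\infty
\bigl(e^{-\alpha|z-y|}-e^{-\alpha(z+y)}\bigr)\omega(y)\,dy .
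$$
The difference of exponentials lies between $0$ and
$\min(e^{-\alpha|z-y|},2\alpha y)$, so
$$
\alpha\|\phi\|_{L^\infty}\le
\Bigl(\frac1\alpha+\int_0^\infty\frac{\min(1,\alpha\delta y)}{1+y^P}\,dy\Bigr)
\|\omega\|_{\beta,\gamma}.
$$
Let $C_*$ be the constant of Proposition \ref{prop-omega} for $a=1$. By dominated
convergence there are $\alpha_1$ and $\eps_1\in(0,1]$ such that the factor in
parentheses is at most $1/(2C_*)$ when $\alpha\ge\alpha_1$ and
$\alpha\sqrt\nu\le\eps_1$. For such $\alpha$, the last term in Proposition
\ref{prop-omega} is absorbed by the left hand side, which that proposition shows to
be finite. This gives \eqref{bound} with $C_\tau=2C_*$. The finitely many
$\alpha<\alpha_1$ have been treated above, and $\nu^{-\zeta}\le\eps_1\nu^{-1/2}$ for
small $\nu$. \qed

%%%%%%%%%%%%%%%%%%%%%%
\section{The range of viscosities}\label{sec-range}
%%%%%%%%%%%%%%%%%%%%%%

This section plays no part in the proof of Theorem \ref{main}. It explains why the
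exception in (i) has to be made.

\subsection{A necessary and sufficient condition}

\begin{proposition}\label{prop-iff}
Let $U,\beta,\gamma$ be as in Theorem \ref{main} and let $\alpha\ne0$. The following
are equivalent.
\begin{itemize}
\item[(a)] For every $\tau>0$, estimate \eqref{bound} holds with $\nu_0=1$.
\item[(b)] For every $\nu\in(0,1]$, all eigenvalues $\lambda$ of $L_\alpha$ satisfy
$\Re\lambda\le\Re\lambda_0$.
\end{itemize}
\end{proposition}

\begin{proof}
Theorem \ref{main}(i) shows that (b) implies (a). Conversely, let
$A_\nu\phi=\lambda\phi$ with $\phi\ne0$ and $\Re\lambda>\Re\lambda_0$. Then
$\omega=\Delta_\alpha\phi$ is smooth and tends to zero at infinity, and where it does
not vanish,
$$
(\Re\lambda-\nu\partial_z^2)|\omega|\le|\alpha U''\phi|\le Ce^{-\beta z}.
$$
Since $\nu\beta^2<\Re\lambda$, for large $\Lambda$ the function
$|\omega|-\Lambda e^{-\beta z}$ is negative at $z=0$ and has no positive interior
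maximum. So $\omega\in\mathcal B^{\beta,\gamma}$, and the solution
$e^{\lambda t}\omega$ violates \eqref{bound} for $\tau<\Re\lambda-\Re\lambda_0$.
\end{proof}

\subsection{A profile destabilized by viscosity}

We use the following consequence of the theorem of Grenier, Guo and Nguyen
\cite[Theorem 1.1]{GGN}. If a profile satisfies \eqref{decay}, is analytic near
$z=0$, and has $U(0)=0$, $U'(0)>0$ and $U''(0)<0$, then for all small $\nu>0$ there is
a real $\alpha>0$ for which the Orr-Sommerfeld equation has a nonzero decaying
no-slip solution with $\Re\lambda>0$.

\begin{proposition}\label{prop-example}
There is a profile $U$ satisfying the assumptions of Theorem \ref{main} such that,
for $\nu=1$, the operator $L_1$ has an eigenvalue with real part larger than
$\Re\lambda_0$.
\end{proposition}

\begin{proof}
Take a smooth concave $U_0$, equal to $z-z^2$ near $0$ and constant for large $z$,
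and an unstable viscous mode given by \cite{GGN}. After dilating $z$ and multiplying
$U_0$ by a positive constant, we may assume that this mode has $\alpha=\nu=1$. Let
$2\sigma>0$ be the real part of its eigenvalue, and let $U_0=U_+$ on $[R_0,\infty)$.
By Rayleigh's inflection point criterion \cite{DR}, $U_0$ has no unstable inviscid
mode. We add a weak shear layer far from the wall:
$$
U(z)=U_0(z)+\eps H(z-R),\qquad 0<\eps\le1,\quad R>R_0 .
$$
Here $H$ is smooth and nondecreasing, $H=0$ for $z\le0$, and $H=1$ for $z\ge h$. We
choose $h$, $\eps$ and $R$ in this order.

\medskip\noindent\emph{Choice of $h$.}
For $\Im c>0$, let $\psi$ be the solution of $(H-c)(\psi''-\psi)=H''\psi$ which
equals $e^{-z}$ for $z\ge h$. For $z\le0$ it equals $p_-(c)e^{-z}+p_+(c)e^{z}$, with
$p_\pm$ holomorphic. The functions $F=\psi/(H-c)$ and $G=(H-c)^2F'$ solve
$$
F'=(H-c)^{-2}G,\qquad G'=(H-c)^2F,
$$
so they vary by $O(h)$ on $[0,h]$, locally uniformly in $c$. Comparing their values
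at $0$ and $h$, we find
$$
p_-(c)\to-\frac12\Bigl(\frac c{1-c}+\frac{1-c}c\Bigr)\qquad\mbox{as }h\to0 .
$$
The limit vanishes at $c=(1+i)/2$. By Hurwitz's theorem, we can fix $h$ and $H$ so
that $p_-$ has an isolated zero in $\{\Im c>0\}$.

\medskip\noindent\emph{Choice of $\eps$.}
For each $\alpha$, replacing $U_0$ by $U$ changes $B$ by $O(\eps)$ in operator norm,
uniformly in $R$. By \eqref{SB}, $A_\nu$ is a compact perturbation of a maximal
dissipative operator. Its spectrum in $\{\Re\lambda>0\}$ thus consists of isolated
eigenvalues of finite multiplicity, which persist under small bounded perturbations
\cite[Chapter IV]{KatoBook}. For small $\eps$, the operator $L_1$ with $\nu=1$
therefore keeps an eigenvalue with real part larger than $\sigma$.

Next, dividing \eqref{Ray} by $\lambda+i\alpha U$ and testing against $\phi$ shows
that unstable inviscid eigenvalues satisfy $\alpha\Re\lambda\le\|U''\|_{L^\infty}$.
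So $\Re\lambda\ge\sigma$ is possible only for $\alpha$ in a finite set, independent of
$\eps$ and $R$. For these $\alpha$, apply Lemma \ref{lem-res} to $U_0$ with
$\nu=\nu_*=0$. A Neumann series then excludes eigenvalues with $\Re\lambda\ge\sigma$
for $U$, if $\eps$ is small. We fix such an $\eps$, independently of $R$.

\medskip\noindent\emph{Choice of $R$.}
Consider the differential equation in \eqref{Ray} with $\alpha=1$ and
$\lambda=-i(U_++\eps c)$, $\Im c>0$. On $[R_0,R]$, the solution with $\phi(0)=0$ and
$\phi'(0)=1$ equals $b_+(c)e^z+b_-(c)e^{-z}$. The coefficients are holomorphic and
independent of $R$, and $b_+$ has no zero because $U_0$ is stable. The solution
which decays at infinity is $\psi(z-R)$. The two are proportional exactly when
$$
b_+p_-=e^{-2R}\,b_-p_+ .
$$
By Hurwitz's theorem this equation has a root for large $R$, and then
$\Re\lambda=\eps\Im c>0$.

Thus $U$ is unstable for Euler equations. By the previous step, only finitely many
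inviscid eigenvalues have real part above a given positive number. Hence $\lambda_0$
exists, and $0<\Re\lambda_0<\sigma$.
\end{proof}

\end{document}
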